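# Conditions for measuring the Majorana CP phase in the 0νββ-decay of several isotopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when neutrinoless double-beta decay, combined with an upper bound on the neutrino masses, can establish CP violation by the Majorana phase $\alpha_{21}$. Earlier studies require the nuclear matrix element (NME) of one isotope to be known to 30%, or to a factor 1.5–2, with an absolute limit $\Gamma\simeq2.6$. We show that with several isotopes the individual uncertainties need no bound. A discovery is possible for every allowed set of NMEs if and only if $W<\Gamma$, where $W$ is the largest factor by which all NMEs can be rescaled together. A product of powers of the half-lives attains this limit and gives a confidence interval for the phase that is valid for any number of events. We derive the required number of decays, with lower bounds for all tests. For fifteen published calculations, which differ by factors 2.4–4.7, we find $W\simeq2.07$. In the inverted hierarchy about 280 decays then give $3\sigma$ for a favorable phase, against 2200 for the best single isotope.

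## I. Introduction

Oscillation experiments have shown that neutrinos are massive and mixed. For Majorana neutrinos the mixing matrix $U$ contains two phases that do not affect flavor oscillations. The only realistic access to them is the neutrinoless double-beta decay (0νββ-decay), whose rate is governed by the effective Majorana mass

$$m_{\beta\beta}=\sum_jU_{ej}^2m_j .\tag{1}$$

In the inverted hierarchy there is a range of $|m_{\beta\beta}|$ that CP-conserving phases cannot produce [1]. Whether it can be resolved depends on the ratio $\zeta$ of the largest to the smallest allowed NME. Barger et al. [2] argued that it cannot. Pascoli, Petcov and Rodejohann [3] derived the necessary condition $\zeta\lesssim1/\cos2\theta_{12}$, and numerical analyses call for $\zeta\lesssim1.5$–$2$ [4,5].

Šimkovic, Bilenky, Faessler and Gutsche [6] found that $\alpha_{21}$ might be determined if the hierarchy is known to be inverted, the lightest mass is below 10 meV, and the NME is known to 30%. Huang and Nath [7] treated Poisson statistics for $^{136}$Xe and found that the present spread of its NME washes out the sensitivity. The CP-violating regions were recently updated in [8].

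None of these conditions uses correlations between isotopes. Such correlations have been used to test nuclear models [9,10]. Faessler et al. [11] used them to fit $|m_{\beta\beta}|$ with a Gaussian covariance matrix for the logarithms of the NMEs.

The aim of this paper is to find the exact condition for measuring the phase with any number of isotopes and arbitrarily correlated NMEs, together with an analysis that attains it. The statistical ideas are known: linear estimators are essentially optimal under convex constraints [12,13], and observations should be allocated in proportion to the weights [14]. The new element is their use to solve the Majorana-phase problem. We assume throughout that the decay is due to three light Majorana neutrinos.

## II. Neutrino masses and the CP-violating range of the effective Majorana mass

We write

$$\mu\equiv|m_{\beta\beta}|=|a_1m_1+a_2m_2e^{i\alpha}+a_3m_3e^{i\beta}|,\qquad a_j=|U_{ej}|^2 ,\tag{2}$$

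where $\alpha=\alpha_{21}$ and $\beta$ contains the other phases. CP conservation requires $\alpha,\beta\in\{0,\pi\}$. Since $\mu$ is unchanged when both phases change sign, we take $0\le\alpha\le\pi$.

We use $\sin^2\theta_{12}=0.309$ and $m_2^2-m_1^2=7.50\times10^{-5}\,$eV$^2$ [15]. From [16] we take $\sin^2\theta_{13}=0.0222$, with $m_2^2-m_3^2=2.48\times10^{-3}\,$eV$^2$ for the inverted spectrum (IS) and $m_3^2-m_1^2=2.51\times10^{-3}\,$eV$^2$ for the normal spectrum (NS). Thus $(a_1,a_2,a_3)=(0.6757,\,0.3021,\,0.0222)$. The only other input is a bound $m_0\le\bar m$ on the lightest mass, or equivalently on the sum $\Sigma$ of the masses.

There are two cases.

**1. Inverted spectrum.** Put $h(\alpha,m_0)=|a_1m_1+a_2m_2e^{i\alpha}|$ and $r=m_2/m_1\le1.016$. Then

$$\frac{\partial h^2}{\partial m_0^2}=a_1^2+a_2^2+a_1a_2\Big(r+\frac1r\Big)\cos\alpha\ \ge\ \kappa^2,\qquad\kappa=0.373 .$$

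Hence $h$ increases with $m_0$, and the Cauchy–Schwarz inequality gives

$$h(\alpha,m_0)\ge\sqrt{h(\alpha,0)^2+\kappa^2m_0^2}\ge h(\alpha,0)\sqrt{1-a_3^2/\kappa^2}+a_3m_0 .$$

Varying $\beta$ moves $\mu$ between $h-a_3m_0$ and $h+a_3m_0$. The values of $\mu$ compatible with a given $\alpha$ therefore fill the interval $[f(\alpha),g(\alpha)]$, where

$$f(\alpha)=\min_{m_0\le\bar m}\,[h(\alpha,m_0)-a_3m_0],\qquad g(\alpha)=h(\alpha,\bar m)+a_3\bar m .\tag{3}$$

Here $0.998\,h(\alpha,0)\le f(\alpha)\le h(\alpha,0)$. Both $f$ and $g$ decrease strictly with $\alpha$, because $h$ does.

For $\alpha=0$ or $\pi$ the two CP-conserving curves $h\pm a_3m_0$ meet at $m_0=0$, so together they fill the same interval. An allowed value of $\mu$ is thus compatible with CP conservation unless it lies in the gap

$$\mu_-<\mu<\mu_+,\qquad\mu_-=g(\pi),\quad\mu_+=f(0)=48.2\ {\rm meV}.\tag{4}$$

We denote its relative size by $\Gamma=\mu_+/\mu_-$.

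**2. Ordering unknown.** In the NS the combination $-a_1m_1+a_2m_2+a_3m_3$ changes sign below $m_1=7$ meV. At $m_1=0$ it equals the sum $\sum_ja_jm_j$. So if the mass bound allows $m_1=7$ meV, every value from zero to the largest $\sum_ja_jm_j$ is CP-conserving, and the NS has no gap of its own. Equation (4) remains valid if $\mu_-$ is replaced by the larger of $g(\pi)$ and this largest sum.

Table I lists $\Gamma$. The gap is open for $\Sigma<0.36$ eV in the first case and for $\Sigma<0.165$ eV in the second.

**Table I.** The ratio $\Gamma$ for several mass bounds.

| Bound on $\Sigma$ (meV) | $\bar m$ in the IS (meV) | $g(\pi)$ (meV) | $\Gamma$, IS known | $\Gamma$, ordering unknown |
|---|---|---|---|---|
| 99 | 0 | 18.09 | 2.66 | 2.13 |
| 111 | 10 | 18.69 | 2.58 | 1.75 |
| 120 | 16 | 19.41 | 2.48 | 1.55 |
| 191 | 50 | 27.11 | 1.78 | no gap |

The results below use only this gap structure. They therefore also give the conditions for confining $\alpha$ to any window $(\alpha',\alpha'')$ in the IS, if one sets $\mu_+=f(\alpha')$ and $\mu_-=g(\alpha'')$.

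## III. Nuclear matrix elements and the Majorana phase

The half-life of isotope $i=1,\dots,k$ obeys $T_i^{-1}=G_ig_A^4|M_i|^2\mu^2/m_e^2$, with a known phase-space factor $G_i$. It measures

$$y_i\equiv-\tfrac12\ln\frac{T_iG_ig_A^4}{m_e^2}=\ln\mu+\ell_i,\qquad\ell_i=\ln|M_i| .\tag{5}$$

We describe nuclear theory by a compact convex set $L$ that contains the true vector $\ell$. It can be a box, an error ellipsoid, or the convex hull of a list of calculations. No probability distribution on $L$ is assumed.

With $\mathbf 1=(1,\dots,1)$, define the *common-mode factor* $W$ by

$$\ln W=\max\{s:\ \ell\in L\text{ and }\ell+s\mathbf 1\in L\text{ for some }\ell\}.\tag{6}$$

Thus $\ln W$ is the length of the longest chord of $L$ in the direction $\mathbf 1$. Clearly $W\le\min_i\zeta_i$, and $W=\zeta$ for one isotope. For $\mu$ in the gap, define the margin $\gamma=\min\{\ln(\mu/\mu_-),\ln(\mu_+/\mu)\}$.

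**Result 1.** *Suppose that the half-lives are known exactly.*

1. *For every $\ell\in L$ there is a range of phases in which CP conservation is excluded if and only if $W<\Gamma$.*
2. *A given true $\mu$ leads to the exclusion of CP conservation for every $\ell\in L$ if and only if $\ln W<\gamma$.*
3. *In the IS with $\bar m=0$ and $W<\Gamma$, the allowed interval of $\alpha$ has length at most*

$$\delta\alpha=2\arcsin\sqrt{\frac{1-W^{-2}}{1-\Gamma^{-2}}}\,,\tag{7}$$

*and this length is attained.*

To prove this, let $(\mu,\ell)$ be the true values. The mass $\mu e^s$ fits the data exactly when $\ell-s\mathbf 1\in L$. By convexity these $s$ form an interval $[-s_-,s_+]$, with $s_-+s_+\le\ln W$. CP conservation is excluded exactly when

$$\mu_-e^{s_-}<\mu<\mu_+e^{-s_+}.\tag{8}$$

This range is nonempty if and only if $s_-+s_+<\ln\Gamma$. On the longest chord $s_-+s_+=\ln W$, which gives item 1. Each of $s_\pm$ equals $\ln W$ at one end of that chord, which gives item 2.

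For $\bar m=0$ one has $\sin^2(\alpha/2)=(\mu_+^2-\mu^2)/(\mu_+^2-\mu_-^2)$, so that

$$\Big|\frac{d\alpha}{d\ln\mu}\Big|=\frac{2}{\sqrt{(\mu_+^2/\mu^2-1)(1-\mu_-^2/\mu^2)}} .$$

The radicand is a concave quadratic in $1/\mu^2$, so this slope first falls and then rises. Its integral over a window of length $\ln W$ is therefore largest at an end of the gap. The upper end gives (7). The lower end gives the same expression with the radicand multiplied by $W^2/\Gamma^2<1$. The upper window occurs for $\mu=\mu_+/W$ and $s_+=\ln W$. This proves item 3.

The quantity $1-\delta\alpha/\pi$ is the guaranteed value of the CP exclusion fraction studied numerically in [5].

We now show that one combination of half-lives attains these limits. For a real vector $w$ let

$$\Delta(w)=\max_{\ell\in L}w\cdot\ell-\min_{\ell\in L}w\cdot\ell .$$

If $\sum_iw_i=1$, the product $\prod_iT_i^{w_i}$ behaves like the half-life of a single isotope whose NME is uncertain by a factor $e^{\Delta(w)}$. Negative weights are allowed. Define also

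$$d(\gamma)=\min_{\ell,\ell'\in L}\|\gamma\mathbf 1+\ell-\ell'\|_\infty ,\tag{9}$$

where $\|v\|_\infty=\max_i|v_i|$ and $\|w\|_1=\sum_i|w_i|$. For $\gamma\ge0$, this distance vanishes exactly when $\gamma\le\ln W$.

**Result 2.** *For $\gamma>\ln W$,*

$$d(\gamma)=\max_{\sum w_i=1}\frac{\gamma-\Delta(w)}{\|w\|_1},\qquad\text{and}\qquad\ln W=\inf_{\sum w_i=1}\Delta(w).\tag{10}$$

Indeed, $\|v\|_\infty=\max_{\|u\|_1\le1}u\cdot v$. The minimax theorem for a bilinear function on compact convex sets gives

$$d(\gamma)=\max_{\|u\|_1\le1}\Big[\gamma\sum_iu_i-\Delta(u)\Big].$$

The maximum is positive and $\Delta\ge0$, so a maximizer has $\sum_iu_i>0$. By homogeneity it has $\|u\|_1=1$. The substitution $w=u/\sum_iu_i$ gives the first formula. It follows that for each $\gamma>\ln W$ some $w$ has $\Delta(w)<\gamma$. The longest chord shows that $\Delta(w)\ge\ln W$ for all $w$, and the second formula follows.

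As a consequence, the individual $\zeta_i$ can be arbitrarily large. Suppose an unknown nuclear parameter shifts $\ell$ along a direction $e$ that is not parallel to $\mathbf 1$. Weights with $w\cdot e=0$ remove it from $\Delta(w)$, whatever its range. The single-isotope condition of [3] is thus not necessary for any of the isotopes used.

## IV. Number of decays and present nuclear matrix elements

Let detector $i$ run until it has recorded $n_i$ decays, and put $N=\sum_in_i$. If this takes an exposure $\tau_i$ (nuclei × time × efficiency), the estimated half-life is $\hat T_i=\tau_i\ln2/n_i=T_iX_i$. The $X_i$ are independent gamma variables with shape $n_i$ and mean 1. Inserting $\hat T_i$ in (5), and taking $\sum_iw_i=1$, we obtain

$$S\equiv w\cdot\hat y=\ln\mu+w\cdot\ell+\xi,\qquad\xi=-\tfrac12\sum_iw_i\ln X_i .$$

The distribution of $\xi$ contains no unknown parameter. Let $q_p$ be its $p$-quantile. For a significance $z$ put $p=\Phi(-z)$, where $\Phi$ is the normal distribution function, and define

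$$\ln\mu_1=S-\max_Lw\cdot\ell-q_{1-p},\qquad\ln\mu_2=S-\min_Lw\cdot\ell-q_p .\tag{11}$$

The event $\mu_1>\mu$ implies $\xi>q_{1-p}$, and $\mu_2<\mu$ implies $\xi<q_p$. Each has probability at most $p$. Two statements follow for every $N$ and every $\ell\in L$.

- In the IS, the interval $\{\alpha:\ f(\alpha)\le\mu_2,\ g(\alpha)\ge\mu_1\}$ covers the true phase with probability at least $1-2p$.
- If CP violation is claimed when $\mu_-<\mu_1$ and $\mu_2<\mu_+$, a false claim has probability at most $p$.

Bounded errors in efficiencies, or a background that is a bounded fraction of the signal, shift the $y_i$ by bounded amounts. They are covered by enlarging $L$.

We now ask how many decays are needed for a claim with probability 1/2. We compare all tests with preassigned $n_i$ whose false-claim probability is at most $p$. The signs $\simeq$ and $\lesssim$ denote leading order as the threshold is approached, that is, $\gamma\to\ln W$ in (a) and $\Gamma\to W$ in (b).

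**Result 3.** *(a) For a given $\mu$ with margin $\gamma>\ln W$, the least number of decays that suffices for every $\ell\in L$ is*

$$N_a\simeq\frac{z^2}{4\,d(\gamma)^2}.\tag{12}$$

*(b) Let $W<\Gamma$ and $d=d(\ln\Gamma)$. The least number such that for every $\ell\in L$ some phase leads to a claim satisfies*

$$\frac{z^2}{d^2}\lesssim N_b\lesssim\frac{(z+0.674)^2}{d^2}.\tag{13}$$

*For $z=3$ one also has $N_b\gtrsim13.5/\ln^2(\Gamma/W)$. In particular, if nonnegative weights attain $\ln W$ in (10), then $d=\ln(\Gamma/W)$ and*

$$N_b\simeq\frac{13.5}{\ln^2(\Gamma/W)}.\tag{14}$$

*Sufficiency.* Take the maximizing $w$ in (10) and $n_i=\lceil N|w_i|/\|w\|_1\rceil$. Put $\sigma=\|w\|_1/(2\sqrt N)$. A term of $\xi$ with $n_i\to\infty$ is asymptotically normal with variance $w_i^2/4n_i$, and a term with bounded $n_i$ is $O(\sigma/\sqrt N)$. Hence $\xi/\sigma$ tends to a standard normal variable.

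Put $x=\max_Lw\cdot\ell-w\cdot\ell\in[0,\Delta]$. A claim is made when $q_{1-p}-\rho_-<\xi<q_p+\rho_+$, where

$$\rho_-=\ln(\mu/\mu_-)-x,\qquad\rho_+=\ln(\mu_+/\mu)-(\Delta-x).$$

Its probability is at least

$$\Phi(\rho_-/\sigma-z)+\Phi(\rho_+/\sigma-z)-1+o(1).\tag{15}$$

In case (a), both $\rho_\pm\ge\gamma-\Delta=\|w\|_1d(\gamma)$, so $\rho_\pm/\sigma\ge2\sqrt N\,d(\gamma)$. For $N$ of the order (12), $\sigma=O(\gamma-\ln W)\to0$, while $\rho_-+\rho_+=\ln\Gamma-\Delta>\frac12\ln\Gamma$. One of the two $\Phi$ terms therefore tends to 1, and $2\sqrt N\,d(\gamma)>z$ suffices.

In case (b), choose $\mu$ with $\rho_-=\rho_+=\frac12(\ln\Gamma-\Delta)$. This value lies in the gap and is realized by some $\alpha$. Expression (15) becomes $2\Phi(\sqrt N\,d-z)-1$, which reaches 1/2 at $\sqrt N\,d=z+0.674$.

*Necessity.* Let the true point be $y$, and let $y+v$ be CP-conserving. Under $y$, the log-likelihood ratio is

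$$\Lambda=\sum_in_i\big[2v_i-(e^{2v_i}-1)X_i\big].$$

Up to a constant, this is a sum of $N$ independent exponential variables with small coefficients. For $v\to0$ with $N\|v\|_\infty^2$ bounded, it is asymptotically normal with variance $V=4\sum_in_iv_i^2\le4N\|v\|_\infty^2$. Its mean is $-V/2$ under $y$ and $+V/2$ under $y+v$. By the Neyman–Pearson lemma the claim probability is at most $\Phi(\sqrt V-z)+o(1)$. Every test thus needs

$$2\sqrt N\,\|v\|_\infty\gtrsim z .\tag{16}$$

In case (a), take the pair $\ell,\ell'$ that attains (9). Assign one member to the true $\mu$ and the other to the nearer edge of the gap, so that $\|v\|_\infty=d(\gamma)$. This proves (12).

In case (b), take the pair that attains $d(\ln\Gamma)$ and let the true vector be $(\ell+\ell')/2$. At $\mu=\sqrt{\mu_-\mu_+}$ the true point is within $d/2$ of both sets $\ln\mu_\pm\,\mathbf 1+L$. The distance to each set is convex in $\ln\mu$ and vanishes at $\mu_\pm$. So for every $\mu$ in the gap one of the distances is at most $d/2$, and (16) gives the left side of (13).

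For the last bound, let the true $\ell$ lie on the longest chord. Outside the range (8), and at its ends, the data have the same distribution as at a CP-conserving point. Changing $\mu$ multiplies all rates by a common factor. Hence $\sum_iG_ie^{2\ell_i}\tau_i$ is a sufficient statistic, and it is gamma distributed with shape $N$.

In a one-parameter exponential family, among tests with rejection probability at most $p$ at two parameter values, one window in the sufficient statistic is most powerful at all intermediate values ([17], Theorem 3.7.1 and its proof). In the normal limit the two ends of (8) lie at $\pm D$ standard deviations, with $D=\sqrt N\ln(\Gamma/W)$. The window is symmetric and its power is largest at the center, so power 1/2 requires a half-width of 0.674. The false-claim condition becomes

$$\Phi(0.674-D)-\Phi(-0.674-D)\le p .$$

For $z=3$ this gives $D\ge3.67$, or $D^2\ge13.5$ to three digits. This completes the proof.

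Other running strategies cannot change the $d^{-2}$ law. For any stopping rule, the relative entropy between $y$ and $y+v$ is $\sum_i\langle n_i\rangle(e^{2v_i}-1-2v_i)$, and background only lowers it. It is at least the relative entropy of the final decision, $\frac12\ln[1/4p(1-p)]=2.61$ for $z=3$. Without any approximation, therefore, $\langle N\rangle\ge2.61/(e^{2d}-1-2d)$ in case (a). The same holds with $d/2$ in case (b).

We now apply these results with the assumptions of [6], namely the IS and $\bar m=10$ meV, so that $\ln\Gamma=0.947$. For one isotope with an exact NME, Eq. (14) gives about 15 decays. A range of $\pm30\%$ requires 126, and the limit is $\pm44\%$.

Table II lists the calculations in the compilation [18] that cover $^{76}$Ge, $^{130}$Te and $^{136}$Xe. We take $L$ to be the convex hull of their logarithms.

**Table II.** NMEs from Ref. [18], and the combination with $w=(\frac34,\frac14,0)$.

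| No. | Method | $^{76}$Ge | $^{130}$Te | $^{136}$Xe | $M_{\rm Ge}^{3/4}M_{\rm Te}^{1/4}$ |
|---|---|---|---|---|---|
| 1 | shell model | 2.89 | 2.76 | 2.28 | 2.86 |
| 2 | shell model | 3.07 | 2.96 | 2.45 | 3.04 |
| 3 | shell model | 3.37 | 1.79 | 1.63 | 2.88 |
| 4 | shell model | 3.57 | 1.93 | 1.76 | 3.06 |
| 5 | shell model | 2.66 | 3.16 | 2.39 | 2.78 |
| 6 | QRPA | 5.09 | 1.37 | 1.55 | 3.67 |
| 7 | QRPA | 5.26 | 4.00 | 2.91 | 4.91 |
| 8 | QRPA | 4.85 | 4.67 | 2.72 | 4.80 |
| 9 | QRPA | 3.12 | 2.90 | 1.11 | 3.06 |
| 10 | QRPA | 3.40 | 3.22 | 1.18 | 3.35 |
| 11 | EDF | 4.60 | 5.13 | 4.20 | 4.73 |
| 12 | EDF | 5.55 | 6.41 | 4.77 | 5.75 |
| 13 | EDF | 6.04 | 4.89 | 4.24 | 5.73 |
| 14 | IBM | 5.14 | 3.96 | 3.25 | 4.82 |
| 15 | IBM | 6.34 | 4.15 | 3.40 | 5.70 |
| | largest/smallest | 2.38 | 4.68 | 4.30 | 2.07 |

The last column gives $\ln W\le\Delta(w)=0.7284$. In the other direction, to the digits shown,

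$$\ell^{(12)}-\big[0.9436\,\ell^{(5)}+0.0256\,\ell^{(3)}+0.0308\,\ell^{(9)}\big]=0.7245\,\mathbf 1 ,$$

so $\ln W\ge0.724$. The product $T_{\rm Ge}^{3/4}T_{\rm Te}^{1/4}$ is thus nearly optimal, and Result 3 gives

$$270\lesssim N_b\lesssim285 .$$

Germanium alone needs about 2200 decays, and tellurium or xenon alone cannot succeed with any number.

The accessible phases depend on the true NMEs. For $m_0=0$ and large $N$, the conditions $\rho_\pm>0$ give $30^\circ\lesssim\alpha\lesssim85^\circ$ if calculation 1 is correct. They give $142^\circ\lesssim\alpha\lesssim168^\circ$ if calculation 12 is correct. The number $N_b$ refers to the center of such a range in $\ln\mu$.

Errors of the oscillation parameters are included by taking the largest $\mu_-$ and the smallest $\mu_+$. With $\sin^2\theta_{12}=0.283$, the $3\sigma$ lower edge of [15], and a range of $\pm2.4\%$ in the atmospheric splitting, $\Gamma$ drops to 2.2. All three isotopes then fail the single-isotope condition, while the combination still satisfies $W<\Gamma$.

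For the twelve QRPA sets tabulated in [6], the weights $w=(0.6,0.4,0)$ give $\Delta=0.375<\frac12\ln\Gamma$, so case (a) applies. For $\mu=30$ meV ($\alpha\simeq115^\circ$), about 235 decays suffice whichever set is correct. Germanium alone needs about 540.

These examples are conditional on the chosen $L$. Table II omits quenching, the short-range contribution [19] and the ab initio results [20]. An additional common uncertainty larger than a factor $\Gamma/W\simeq1.24$ would violate the condition of Result 1. The exposures are also large: for $\mu=30$ meV and $M_{\rm Ge}=4.5$, the germanium share of 280 decays corresponds to about 90 ton-years.

## V. Summary

We have found the necessary and sufficient condition for the 0νββ-decay to be able to establish Majorana CP violation for every allowed set of NMEs. It is $W<\Gamma$, where $\Gamma$ is fixed by the oscillation data and the mass bound, and $W$ is the uncertainty common to all isotopes. It replaces the 30% requirement of [6] and the single-isotope limit of [3]. It also covers weaker mass bounds and an unknown ordering, with the values of $\Gamma$ in Table I.

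A product of powers of the half-lives attains the limit and gives a confidence interval for $\alpha_{21}$ at any sample size. To leading order it needs the fewest possible decays in Eqs. (12) and (14). The fifteen calculations of Table II satisfy the condition, and combining germanium with tellurium lowers the required number of decays by a factor of about eight.

A discovery of this kind still requires the inverted spectrum, which cosmological data disfavor within the ΛCDM model [21]. The sign of $\alpha_{21}$ and the second Majorana phase remain undetermined. For nuclear theory, the quantity to reduce is $W$, and this calls for error estimates made jointly for several isotopes.
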